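\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\bG}{\mathbf G}
\newcommand{\bB}{\mathbf B}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bc}{\mathbf c}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title[Cells and equivariant $\gamma$-positivity]{Kazhdan--Lusztig cells and equivariant $\gamma$-positivity for toric manifolds associated with Weyl chambers}
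\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toric varieties, Weyl groups, $\gamma$-positivity, Kazhdan--Lusztig cells, Hessenberg varieties}
\subjclass[2020]{14M25, 20C08, 05E18}

\begin{abstract}
We prove that the graded representation of the Weyl group on the cohomology of the toric manifold of Weyl chambers is $\gamma$-positive for every root system. This establishes the equivariant Gal phenomenon for all Weyl groups. Each $\gamma$-coefficient is given by a type-independent, cancellation-free sum over walks in Kazhdan--Lusztig cells. In type $A$ we extend the positivity to all regular semisimple Hessenberg varieties.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $W$ be the Weyl group of a root system $\Phi$ spanning an $n$-dimensional Euclidean space $E$. The Weyl chambers form a non-singular complete fan, and we write $X$ for its toric manifold. It is the smallest connected regular semisimple Hessenberg variety \cite{DPS}, and its Betti numbers are the $W$-Eulerian numbers. The graded representation
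\[
P(t):=\sum_{i=0}^n H^{2i}(X;\C)\,t^i
\]
of $W$ was investigated by Procesi \cite{Pr}, Dolgachev--Lunts \cite{DoL} and Stembridge \cite{Ste94}, and intersection numbers on $X$ were computed by Abe \cite{Abe}.

By Poincar\'e duality there are unique virtual representations $\gamma_k$ of $W$ such that
\begin{equation}\label{gamma}
P(t)=\sum_{0\le k\le n/2}\gamma_k\,t^k(1+t)^{n-2k}.
\end{equation}
The inequalities $\dim\gamma_k\ge0$ are an instance of Gal's conjecture on flag spheres \cite{Gal}, and they were verified type by type by Stembridge \cite{Ste08}. Following Shareshian--Wachs \cite{SW}, one says that the \emph{equivariant Gal phenomenon} holds if every $\gamma_k$ is an actual representation. This is considerably stronger than the equivariant unimodality given by the hard Lefschetz theorem. In type $A_n$ it follows from a symmetric function identity of Gessel (see \cite{SW}). Athanasiadis \cite{At2} proved it in types $B_n$ and $C_n$ by means of Rees products of posets, and raised the question for all Weyl groups (see \cite[Section 5]{At1}).

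In this paper, we answer this question affirmatively by a formula for $\gamma_k$ which is the same in all types.

\vspace{10pt}
Let us describe the formula. Number the simple reflections $s_1,\dots,s_n$ in any way. For $x,y\in W$, let $\mu(x,y)=\mu(y,x)\in\N$ be the weight of the edge joining $x$ and $y$ in the Kazhdan--Lusztig graph. By a \emph{cell walk} we mean a sequence $\mathbf x=(x_0,\dots,x_n)$ of elements of a single two-sided cell such that $x_0$ is a distinguished involution and, for each $i\ge1$, we have $s_ix_i<x_i$ and one of the following:
\begin{itemize}
\item $x_i=x_{i-1}$, in which case the $i$-th step is a \emph{rest};
\item $s_ix_{i-1}>x_{i-1}$ and $\mu(x_{i-1},x_i)\ne0$, in which case it is a \emph{move}.
\end{itemize}
Let $\mu(\mathbf x)$ be the product of the numbers $\mu(x_{i-1},x_i)$ over all moves.

To each $z\in W$ we attach a class function $A_z$ on $W$, built from Lusztig's asymptotic ring and Fourier matrix; see \eqref{defA}. In type $A_n$, it is the irreducible character belonging to the cell of $z$ when $z$ is an involution, and it is zero otherwise.

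For example, in type $A_2$ there are three cell walks,
\[
(w_0,w_0,w_0),\qquad (s_1,\,s_1,\,s_2s_1),\qquad (s_2,\,s_1s_2,\,s_2),
\]
where $w_0$ is the longest element. They have $0$, $1$ and $2$ moves, and their endpoints give $A_{w_0}=1$, $A_{s_2s_1}=0$ and $A_{s_2}=E$. Correspondingly, $P(t)=(1+t)^2+E\,t$. Our main theorem says that this pattern is general.

\begin{theorem}\label{main}
For every root system, each $A_z$ is the character of a representation of $W$, and
\[
\gamma_k=\sum_{\mathbf x}\mu(\mathbf x)\,A_{x_n},
\]
where $\mathbf x$ runs over the cell walks with exactly $2k$ moves. In particular, every $\gamma_k$ is a representation of $W$.
\end{theorem}

In type $A_n$ the theorem extends from $X$ to all regular semisimple Hessenberg varieties. Let $h:[n+1]\to[n+1]$ be weakly increasing with $h(i)\ge i$, and put $m_i=h(i)-i$ for $i\le n$. Let $\Hess(h)$ be the variety of complete flags $V_\bullet$ in $\C^{n+1}$ with $MV_i\subset V_{h(i)}$ for all $i$, where $M$ is a fixed matrix with distinct eigenvalues. Its cohomology carries Tymoczko's dot action of $\mathfrak S_{n+1}$. For a sequence $a$ of integers, write $|a|$ for the sum of its terms.

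\begin{theorem}\label{hess}
There are representations $\Gamma_a$ of $\mathfrak S_{n+1}$ such that
\[
\sum_i H^{2i}(\Hess(h);\C)\,t^i=\sum_a \Gamma_a\,t^{(|m|-|a|)/2}\prod_{i=1}^n(1+t+\dots+t^{a_i}),
\]
where $a=(a_1,\dots,a_n)$ runs over the sequences with $0\le a_i\le m_i$ and $|a|\equiv|m| \pmod 2$.
\end{theorem}

When all $m_i$ equal $1$, this is $\gamma$-positivity. Theorem \ref{hess} concerns a different cone from the recently proved $e$-positivity of Shareshian and Wachs \cite{OAI}, and the two kinds of positivity cannot be combined: in type $A_2$, $\gamma_1=E$ is not a permutation representation. In particular, our results leave open Haiman's conjecture on monomial characters \cite{Ha}, for which see \cite{McN}.

The argument makes no case distinction, but it rests on theorems of Lusztig whose proofs use the classification. The expression of $P(t)$ as a Hecke algebra trace is the Coxeter case of a formula for Lusztig varieties, due to Lusztig and developed by Abreu--Nigro \cite{AN} and Trinh \cite{Tr}. We give a direct proof of the case that we need. The use of the relative hard Lefschetz theorem for Hecke characters goes back to Haiman \cite[Lemma 1.1]{Ha}. Our main observation is that the relevant traces, although they are signed fractional combinations of irreducible characters, are non-negative combinations of \emph{matrix entries} in the Kazhdan--Lusztig basis, with coefficients independent of the parameter.

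We identify $P(t)$ with a trace in Section \ref{trace}, and prove Theorem \ref{main} in Section \ref{cells}. Section \ref{typeA} contains the proof of Theorem \ref{hess}, and Section \ref{exc} discusses the exceptional types.

\section{Preliminaries}\label{prelim}

We identify representations with their characters. Let $S$ be the set of simple reflections. For $I\subset S$, let $W_I$ be the subgroup generated by $I$, and let $E_I\subset E$ be the span of the corresponding simple roots. The following formula is well known (cf.\ \cite{Pr,DoL,Ste94}).

\begin{lemma}\label{orbits}
We have $P(t)=\sum_{I\subset S}\Ind_{W_I}^W\det(t-w\,|\,E_I)$, where each determinant is regarded as a class function of $w\in W_I$.
\end{lemma}

\begin{proof}
The torus orbits of $X$ are indexed by the cosets $uW_I$ for $I\subset S$. The orbit indexed by $W_I$ has stabilizer $W_I$, and it is a torus whose character lattice spans $E_I$. Its compactly supported cohomology in degree $2|I|-k$ is $\Lambda^kE_I$, of weight $2(|I|-k)$. So its equivariant weight polynomial is
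\[
\sum_k(-1)^k\Lambda^kE_I\,t^{|I|-k}=\det(t-w\,|\,E_I).
\]
Weight polynomials are additive, and that of $X$ is $P(t)$.
\end{proof}

Let $\cH$ be the Hecke algebra of $W$ over $\Z[v^{\pm1}]$, with standard basis $T_x$ and $(T_s-v^2)(T_s+1)=0$. We write
\[
C_x=v^{-\ell(x)}\sum_{y\le x}P_{y,x}(v^2)\,T_y
\]
for the Kazhdan--Lusztig basis element often denoted $C'_x$. For $b\in\cH$, let $[b:C_z]$ be the coefficient of $C_z$ in $b$. Put $\xi=v+v^{-1}$. By \cite{KL1,KL2}, we have $C_s=v^{-1}(1+T_s)$ and
\begin{equation}\label{mult}
C_sC_x=\begin{cases}\xi\, C_x&\text{if } sx<x,\\[2pt] \sum_{y:\,sy<y}\mu(x,y)\,C_y&\text{if } sx>x,\end{cases}
\end{equation}
with $\mu(x,y)\ge0$. Each $\chi\in\Irr W$ is the specialization at $v=1$ of an irreducible character $\chi_v$ of $\cH\otimes\Q(v)$, and $\chi_v(T_x)\in\Z[v]$ \cite[Chapter 9]{GP}.

We next recall Lusztig's asymptotic ring from \cite[Chapters 13--15, 18, 20]{Lu03}. Let $\ba(z)$ be the largest degree in $v$ of the Laurent polynomials $[C_xC_y:C_z]$, for $x,y\in W$. It depends only on the two-sided cell $\bc$ of $z$, and we also write $\ba(\bc)$. Let $\cJ$ be the complex vector space with basis $\{j_z\}_{z\in W}$ and product
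\[
j_xj_y=\sum_z\kappa_{x,y,z}\,j_z,
\]
where $\kappa_{x,y,z}$ is the coefficient of $v^{\ba(z)}$ in $[C_xC_y:C_z]$. Let $\cD$ be the set of distinguished involutions. We use two facts.
\begin{itemize}
\item[(J1)] The algebra $\cJ$ is the product of the subalgebras $\cJ_\bc=\operatorname{span}\{j_z\mid z\in\bc\}$ over the two-sided cells $\bc$. The unit of $\cJ_\bc$ is $\sum_{d\in\cD\cap\bc}j_d$.
\item[(J2)] The map
\[
\phi(b)=\sum_\bc\ \sum_{d\in\cD\cap\bc}\ \sum_{z\in\bc}[bC_d:C_z]\,j_z
\]
is an algebra homomorphism $\cH\to\cJ[v^{\pm1}]$. For each $\chi\in\Irr W$ there is a simple $\cJ$-module $M_\chi$ with $\chi_v(b)=\tr(\phi(b),M_\chi)$.
\end{itemize}
Exactly one factor $\cJ_\bc$ acts non-trivially on $M_\chi$, and we denote this cell by $\bc(\chi)$.

Finally, let $\bG$ be the simply connected split group over $\mathbb F_q$ with root system $\Phi$, and let $F$ be its Frobenius map. Let $\bB=\bT\bU$ be a split Borel subgroup. The specialization of $\cH$ at $v=\sqrt q$ is the commutant of $\bG^F$ on $\C[\bG^F/\bB^F]$, and we obtain a decomposition
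\begin{equation}\label{bimodule}
\C[\bG^F/\bB^F]=\bigoplus_{\chi\in\Irr W}\rho_\chi\otimes\chi_{\sqrt q}
\end{equation}
with $\rho_\chi\in\Irr\bG^F$. Let $R_w$ be the Deligne--Lusztig character attached to the trivial character of a maximal torus $\bT_w$ of type $w$ \cite{DL}. Put
\[
R_\chi=\frac1{|W|}\sum_{w\in W}\chi(w)R_w,\qquad \{\psi,\chi\}=\langle\rho_\psi,R_\chi\rangle\in\Q .
\]
We need two theorems of Lusztig.
\begin{itemize}
\item[(L1)] The number $\{\psi,\chi\}$ depends only on $W$, $\psi$ and $\chi$. It is symmetric in $\psi$ and $\chi$, and it vanishes unless $\bc(\psi)=\bc(\chi)$. In type $A$ it equals $\delta_{\psi\chi}$. See \cite[Theorems 4.23 and 5.25, Proposition 12.6]{Lu84}.
\item[(L2)] Let $\overline{Y}_z$ be the closure of the Deligne--Lusztig variety of $z\in W$, and let $IH^i(\overline Y_z)$, $0\le i\le2\ell(z)$, be its intersection cohomology. Then
\[
\sum_i(-1)^i\,IH^i(\overline Y_z)\,v^i=\sum_{\chi\in\Irr W}\chi_v\bigl(v^{\ell(z)}C_z\bigr)R_\chi
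\]
as polynomials whose coefficients are class functions on $\bG^F$. See \cite[Theorem 3.8]{Lu84}.
\end{itemize}

\section{The cohomology as a Hecke algebra trace}\label{trace}

For $b\in\cH$ and $\psi\in\Irr W$, define
\[
\tau_\psi(b):=\sum_{\chi\in\Irr W}\{\psi,\chi\}\,\chi_v(b),\qquad \ch(b):=\sum_{\psi\in\Irr W}\tau_\psi(b)\,\psi .
\]
Thus $\ch(b)$ is a class function on $W$ with values in $\Q[v^{\pm1}]$. Its values count flags.

\begin{lemma}\label{count}
Let $g\in\bT_w^F$ be regular semisimple in $\bG$, and let $x\in W$. Then
\[
\ch(T_x)(w)\big|_{v=\sqrt q}=\#\{u\bB^F\in\bG^F/\bB^F\mid u^{-1}gu\in\bB x\bB\}.
\]
Such an element $g$ exists for all sufficiently large $q$.
\end{lemma}

\begin{proof}
By the symmetry in (L1) and the identity $R_w=\sum_\psi\psi(w)R_\psi$, we have
\[
\ch(T_x)(w)=\sum_\chi\chi_v(T_x)\,\langle\rho_\chi,R_w\rangle .
\]
For every irreducible character $\rho$ of $\bG^F$, the value $\rho(g)$ equals $\sum_\theta\theta(g)\langle\rho,R_{\bT_w}^\theta\rangle$, where $\theta$ runs over the characters of $\bT_w^F$. When $\rho$ is unipotent, only $\theta=1$ contributes \cite[\S\S6--7]{DL}. Hence $\langle\rho_\chi,R_w\rangle=\rho_\chi(g)$. By \eqref{bimodule}, the left side of the lemma is therefore the trace of $g\otimes T_x$ on $\C[\bG^F/\bB^F]$, and this trace is the stated number of cosets.

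For the last assertion, note that $|\bT_w^F|=\det(q-w\,|\,E)$ grows like $q^n$, whereas the kernels of the roots contain only $O(q^{n-1})$ elements of $\bT_w^F$.
\end{proof}

For $I\subset S$, let $\cH_I\subset\cH$ be the Hecke algebra of $W_I$, and let $\ch_I$ be the map $\ch$ for the group $W_I$.

\begin{lemma}\label{induction}
For $b\in\cH_I$ we have $\ch(b)=\Ind_{W_I}^W\ch_I(b)$.
\end{lemma}

\begin{proof}
Let $\mathbf L$ be the standard Levi subgroup of type $I$. Primes will indicate irreducible characters of $W_I$. We use three standard facts.
\begin{itemize}
\item The restriction of $\chi_v$ to $\cH_I$ is $\sum_{\chi'}\langle\Res\chi,\chi'\rangle\chi'_v$ \cite[\S9.1]{GP}.
\item Harish-Chandra induction from $\mathbf L^F$ sends $R_{\chi'}$ to $\sum_\chi\langle\Res\chi,\chi'\rangle R_\chi$ \cite[Proposition 8.2]{DL}.
\item Harish-Chandra restriction sends $\rho_\psi$ to $\sum_{\psi'}\langle\Res\psi,\psi'\rangle\rho_{\psi'}$ \cite[\S70]{CR}.
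\end{itemize}
Since Harish-Chandra induction and restriction are adjoint, we obtain
\begin{align*}
\tau_\psi(b)&=\sum_{\chi'}\chi'_v(b)\Bigl\langle\rho_\psi,\sum_\chi\langle\Res\chi,\chi'\rangle R_\chi\Bigr\rangle\\
&=\sum_{\psi'}\langle\Res\psi,\psi'\rangle\sum_{\chi'}\{\psi',\chi'\}\chi'_v(b)
=\langle\Res\psi,\ch_I(b)\rangle .
\end{align*}
The claim follows by Frobenius reciprocity.
\end{proof}

\begin{proposition}\label{toric}
We have $\ch(C_{s_n}\cdots C_{s_1})=v^{-n}P(v^2)$.
\end{proposition}

\begin{proof}
Let $c_I$ be the product of the elements of $I$ in decreasing order of their indices. Then
\[
v^nC_{s_n}\cdots C_{s_1}=\sum_{I\subset S}T_{c_I}.
\]
By Lemmas \ref{orbits} and \ref{induction}, it is enough to prove, for every Weyl group and every Coxeter element $c$, that
\begin{equation}\label{cox}
\ch(T_c)(w)=\det(v^2-w\,|\,E).
\end{equation}

Take $q$ large and $g$ as in Lemma \ref{count}. Let $\mathcal O$ be the conjugacy class of $g$ in $\bG$. As $\bG$ is simply connected, the centralizer of $g$ is $\bT_w$, so $\mathcal O^F$ is a single $\bG^F$-class. Lemma \ref{count} then gives
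\begin{equation}\label{ratio}
\ch(T_c)(w)\big|_{v=\sqrt q}=\frac{|\bT_w^F|\cdot|(\mathcal O\cap\bB c\bB)^F|}{|\bB^F|}.
\end{equation}

The set $(\bB c\bB)^F$ is the disjoint union of the sets $(\bU\dot c\bU)^F$, where $\dot c$ runs over the $|\bT^F|$ rational representatives of $c$. Fix $\dot c$, and write it as a product $\dot s_n\cdots\dot s_1$ of rational representatives of the simple reflections. Put
\[
\Sigma=\bU_n\dot s_n\cdots\bU_1\dot s_1,
\]
where the $\bU_i$ are the simple root subgroups. By Steinberg's theorems, $\Sigma$ meets each regular conjugacy class in exactly one point, and the conjugation map $\bU\times\Sigma\to\bU\dot c\bU$ is bijective \cite[1.4, 7.9, 8.9]{St} (see also \cite{HL}).

The unique point of $\Sigma\cap\mathcal O$ is fixed by $F$, and the conjugation map commutes with $F$. Hence $|(\mathcal O\cap\bU\dot c\bU)^F|=|\bU^F|$. Summing over $\dot c$ gives $|(\mathcal O\cap\bB c\bB)^F|=|\bB^F|$. So \eqref{ratio} equals $|\bT_w^F|=\det(q-w\,|\,E)$. This holds for infinitely many $q$, which proves \eqref{cox}.
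\end{proof}

We will also need the positivity of $\tau_\psi$ on the entire Kazhdan--Lusztig basis.

\begin{proposition}\label{positive}
For all $z\in W$ and $\psi\in\Irr W$, we have $\tau_\psi(C_z)\in\N[v^{\pm1}]$.
\end{proposition}

\begin{proof}
By Lemma \ref{count}, the polynomial $\ch(T_x)(w)\in\Q[v]$ takes a rational value at $v=\sqrt q$ for every large prime $q$. Its odd part therefore vanishes. It follows that $\tau_\psi(T_x)\in\Q[v^2]$ for all $x$, and hence $v^{\ell(z)}\tau_\psi(C_z)\in\Q[v^2]$.

On the other hand, pairing (L2) with $\rho_\psi$ gives
\[
v^{\ell(z)}\tau_\psi(C_z)=\sum_i(-1)^i\,\langle\rho_\psi,IH^i(\overline Y_z)\rangle\,v^i .
\]
So the terms with odd $i$ vanish, and the remaining coefficients are non-negative integers.
\end{proof}

\section{Walks in cells}\label{cells}

For $z\in W$, define the class function
\begin{equation}\label{defA}
A_z:=\sum_{\psi,\chi\in\Irr W}\{\psi,\chi\}\,\tr(j_z,M_\chi)\,\psi .
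\end{equation}
Both factors in the coefficient can be negative, and the first one need not be an integer. The next theorem is the key to both of our main results.

\begin{theorem}\label{formula}
Each $A_z$ is the character of a representation of $W$. For every $b\in\cH$, we have
\begin{equation}\label{cellformula}
\ch(b)=\sum_\bc\ \sum_{d\in\cD\cap\bc}\ \sum_{z\in\bc}[bC_d:C_z]\,A_z .
\end{equation}
\end{theorem}

\begin{proof}
Fix $\psi\in\Irr W$ and put $\bc=\bc(\psi)$. Consider the linear form
\[
\theta=\sum_\chi\{\psi,\chi\}\tr(\,\cdot\,,M_\chi)
\]
on $\cJ$, so that $\theta(j_z)$ is the coefficient of $\psi$ in $A_z$. By (L1), only characters with $\bc(\chi)=\bc$ contribute to $\theta$. Hence $\theta(j_z)=0$ for $z\notin\bc$. By (J2), we get
\begin{equation}\label{onecell}
\tau_\psi(b)=\theta(\phi(b))=\sum_{d\in\cD\cap\bc}\ \sum_{z\in\bc}[bC_d:C_z]\,\theta(j_z).
\end{equation}
As $\psi$ varies, this proves \eqref{cellformula}.

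It remains to show that $\theta(j_x)\in\N$ for $x\in\bc$. Take $b=C_x$ in \eqref{onecell}, and extract the coefficient of $v^{\ba(\bc)}$. Every $z$ in the sum satisfies $\ba(z)=\ba(\bc)$. By the definition of $\cJ$ and by (J1), this coefficient is
\[
\sum_{d\in\cD\cap\bc}\ \sum_{z\in\bc}\kappa_{x,d,z}\,\theta(j_z)
=\theta\Bigl(j_x\sum_{d\in\cD\cap\bc}j_d\Bigr)=\theta(j_x).
\]
Thus $\theta(j_x)$ is a coefficient of $\tau_\psi(C_x)$. It is a non-negative integer by Proposition \ref{positive}.
\end{proof}

The proof identifies $A_z$ geometrically: if $z\in\bc(\psi)$, then $\psi$ occurs in $A_z$ as often as $\rho_\psi$ occurs in $IH^{\ell(z)+\ba(z)}(\overline Y_z)$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $b=C_{s_n}\cdots C_{s_1}$, and let $d\in\cD\cap\bc$. Expand $bC_d$ by applying \eqref{mult} successively for $s_1,\dots,s_n$. We obtain a sum over the sequences $(x_0,\dots,x_n)$ with $x_0=d$ in which every step is a rest or a move. A rest contributes the factor $\xi$, and a move contributes the factor $\mu(x_{i-1},x_i)$.

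Each $x_i$ lies below $x_{i-1}$ in the two-sided Kazhdan--Lusztig preorder. So if $x_n\in\bc$, then all $x_i$ lie in $\bc$, and the sequence is a cell walk. Let $r(\mathbf x)$ be the number of moves of a cell walk $\mathbf x$. Proposition \ref{toric} and Theorem \ref{formula} give
\[
v^{-n}P(v^2)=\sum_{\mathbf x}\mu(\mathbf x)\,A_{x_n}\,\xi^{\,n-r(\mathbf x)} .
\]
On the other hand, \eqref{gamma} says that
\[
v^{-n}P(v^2)=\sum_k\gamma_k\,\xi^{\,n-2k}.
\]
The powers of $\xi$ are linearly independent, so we may compare coefficients. This gives the formula for $\gamma_k$, and it also shows that the walks with an odd number of moves contribute zero.
\end{proof}

\begin{corollary}\label{cor}
The following hold for every root system.
\begin{itemize}
\item[(i)] For every subgroup $K\subset W$, the Poincar\'e polynomial of the orbifold $X/K$ is $\gamma$-positive.
\item[(ii)] If $n$ is even, then
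\[
(-1)^{n/2}\sum_{I\subset S}(-1)^{|I|}\Ind_{W_I}^W\Lambda^\bullet E_I
\]
is the character of a representation of $W$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i), take $K$-invariants in \eqref{gamma}. For (ii), set $t=-1$ in Lemma \ref{orbits} and in \eqref{gamma}. The displayed class function is then seen to be $\gamma_{n/2}$.
\end{proof}

Part (ii) is an equivariant form of the Charney--Davis inequality, and it can be very tight. For example, in type $D_4$ the dimensions in this alternating sum, grouped by $|I|$, are
\[
192-768+960-384+16=16 .
\]
The character vanishes on all elements having the eigenvalue $-1$. Apart from the identity, this leaves the $32$ elements of order $3$, where its value is $-2$, and the $12$ elements with characteristic polynomial $(t^2+1)^2$, where its value is $4$. Comparing characters, we find
\[
\gamma_2=N\oplus\Lambda^2E\oplus(E\otimes N),
\]
where $N$ is the two-dimensional irreducible representation.

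\section{Hessenberg varieties of type $A_n$}\label{typeA}

Formula \eqref{mult} describes the direct image along a $\mathbb P^1$-bundle. To treat Hessenberg varieties, we replace it by the corresponding statement for larger fibers. For $a\ge0$, put
\[
\langle a\rangle=v^{-a}+v^{2-a}+\dots+v^a .
\]
We call $x\in W$ \emph{$I$-maximal} if $sx<x$ for all $s\in I$.

\begin{lemma}\label{push}
Let $I\subset I'\subset S$, and let $D=\sum_uT_u$, where $u$ runs over the minimal representatives of $W_{I'}/W_I$. Let $m$ be the largest length of such a representative. If $x$ is $I$-maximal, then $v^{-m}DC_x$ is a sum of terms $\langle a\rangle C_y$, in each of which $y$ is $I'$-maximal and $0\le a\le m$.
\end{lemma}

\begin{proof}
Let $\mathbf P_I\subset\mathbf P_{I'}$ be the standard parabolic subgroups. The map
\[
\pi:\mathbf P_I\backslash\bG\longrightarrow\mathbf P_{I'}\backslash\bG
\]
is smooth and projective of relative dimension $m$. Since $x$ is $I$-maximal, the intersection complex of $\overline{\bB x\bB}$ descends, up to a shift, to a simple perverse sheaf $\mathcal F$ on $\mathbf P_I\backslash\bG$.

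Convolution with $D$ sends a left $\mathbf P_I^F$-invariant function to its sum along the fibers of $\pi$. So, under the correspondence of \cite{KL2} between sheaves and elements of $\cH$, the element $v^{-m}DC_x$ is the class of $R\pi_*\mathcal F$.

By the decomposition theorem, $R\pi_*\mathcal F$ is a direct sum of shifts of the simple $\bB$-equivariant perverse sheaves on $\mathbf P_{I'}\backslash\bG$. These correspond to the elements $C_y$ with $y$ being $I'$-maximal. All shifts lie between $-m$ and $m$, because the fibers have dimension $m$. By the relative hard Lefschetz theorem, the shifts of each simple summand can be grouped into strings $-a,\,2-a,\,\dots,\,a$ \cite[5.4.10, 6.2.5, 6.2.10]{BBD}. Each such string contributes $\langle a\rangle C_y$.
\end{proof}

Now let $W=\mathfrak S_{n+1}$ and $s_i=(i,\,i+1)$. For a Hessenberg function $h$, let $K_h$ be the sum of the elements $T_u$ over all permutations $u$ with $u(i)\le h(i)$ for every $i$. By the theorem of Brosnan--Chow \cite{BC} and Guay-Paquet \cite{Gu}, combined with \cite{CHSS}, we have
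\begin{equation}\label{known}
\sum_iH^{2i}(\Hess(h);\C)\,v^{2i}=\sum_{\chi\in\Irr W}\chi_v(K_h)\,\chi .
\end{equation}
By (L1), the right side is $\ch(K_h)$.

\begin{proof}[Proof of Theorem \ref{hess}]
For $1\le i\le n$, put
\[
I'_i=\{s_i,\dots,s_{h(i)-1}\},\qquad I_i=\{s_{i+1},\dots,s_{h(i)-1}\}.
\]
Let $D_i$ be the element of Lemma \ref{push} for the pair $I_i\subset I'_i$. The minimal coset representatives are the elements $s_{j-1}\cdots s_i$ with $i\le j\le h(i)$, and their largest length is $m_i$. We first claim that
\begin{equation}\label{factor}
K_h=D_1D_2\cdots D_n .
\end{equation}

Every permutation has a unique factorization $u=u_1\cdots u_n$ with $u_i=s_{j_i-1}\cdots s_i$ and $i\le j_i\le n+1$, and in this factorization the lengths add. We have $u(1)=j_1$. If $j_1\le h(1)$, then $u_1$ preserves each set $\{1,\dots,h(i)\}$. So, for $i\ge2$, the inequality $u(i)\le h(i)$ is equivalent to $(u_2\cdots u_n)(i)\le h(i)$. By induction, the permutations occurring in $K_h$ are exactly those with $j_i\le h(i)$ for all $i$. This proves \eqref{factor}.

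We have $I_n=\emptyset$, and $I_i\subset I'_{i+1}$ for $i<n$ because $h$ is weakly increasing. Starting from any $C_d$, we can therefore apply Lemma \ref{push} successively to $D_n,D_{n-1},\dots,D_1$. It follows that each coefficient $[v^{-|m|}K_hC_d:C_z]$ is a sum of products $\langle a_1\rangle\cdots\langle a_n\rangle$ with $0\le a_i\le m_i$. By \eqref{known} and Theorem \ref{formula},
\[
v^{-|m|}\sum_iH^{2i}(\Hess(h);\C)\,v^{2i}=\sum_a\Gamma_a\,\langle a_1\rangle\cdots\langle a_n\rangle,
\]
where each $\Gamma_a$ is a sum of representations $A_z$.

All exponents on the left are congruent to $|m|$ modulo $2$. There is no cancellation on the right, so $\Gamma_a=0$ unless $|a|\equiv|m|\pmod2$. Multiplying by $v^{|m|}$ and putting $t=v^2$ completes the proof.
\end{proof}

\section{On exceptional types}\label{exc}

Theorem \ref{main} applies to $F_4$, $E_6$, $E_7$ and $E_8$ without any further computation. We work out type $G_2$, where the effect of the Fourier matrix is already visible.

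The two-sided cells are $\{1\}$, $\{w_0\}$, and the set $\bc$ of the remaining ten elements. The distinguished involutions in $\bc$ are $s_1$ and $s_2$. The cell walks with two moves are
\[
(s_2,\,s_1s_2,\,s_2)\qquad\text{and}\qquad(s_2,\,s_1s_2,\,s_2s_1s_2),
\]
and both have weight $1$. The characters belonging to $\bc$ are $E$, a second two-dimensional character $E'$, and two linear characters $\varepsilon_1,\varepsilon_2$, where $\varepsilon_i(s_i)=1$. In the order $E,E',\varepsilon_1,\varepsilon_2$, the matrix $\{\psi,\chi\}$ is
\[
\frac16\begin{pmatrix}1&3&2&2\\3&3&0&0\\2&0&4&-2\\2&0&-2&4\end{pmatrix}.
\]
The traces of $j_{s_2}$ and $j_{s_2s_1s_2}$ on the corresponding $\cJ$-modules are $(1,1,0,1)$ and $(2,0,0,-1)$. Hence
\[
A_{s_2}=E+E'+\varepsilon_2,\qquad A_{s_2s_1s_2}=E'+\varepsilon_1,
\]
and Theorem \ref{main} gives
\[
P(t)=(1+t)^2+(E+2E'+\varepsilon_1+\varepsilon_2)\,t .
\]
This agrees with Lemma \ref{orbits}.

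The right side of Lemma \ref{orbits} makes sense for every finite Coxeter group, although there is no toric manifold in the non-crystallographic types. For the dihedral groups and for $H_3$, the only coefficient in question is
\[
\gamma_1=\sum_{s\in S}\bigl(\Ind_{W_{S\setminus\{s\}}}^W1-1\bigr)-E .
\]
It is a representation, because each induced character contains both $1$ and $E$. The same applies to $\gamma_1$ in type $H_4$. Our proof uses the finite groups $\bG^F$, so it does not decide whether $\gamma_2$ is a representation in type $H_4$.

\begin{thebibliography}{99}
\bibitem{Abe} H. Abe, \emph{Young diagrams and intersection numbers for toric manifolds associated with Weyl chambers}, Electron. J. Combin. 22 (2015); arXiv:1404.3805.
\bibitem{AN} A. Abreu and A. Nigro, \emph{A geometric approach to characters of Hecke algebras}, arXiv:2205.14835.
\bibitem{At1} C. A. Athanasiadis, \emph{Gamma-positivity in combinatorics and geometry}, S\'em. Lothar. Combin. 77 (2018), B77i.
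\bibitem{At2} C. A. Athanasiadis, \emph{Some applications of Rees products of posets to equivariant gamma-positivity}, Algebr. Comb. 3 (2020).
\bibitem{BBD} A. Beilinson, J. Bernstein and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem{BC} P. Brosnan and T. Y. Chow, \emph{Unit interval orders and the dot action on the cohomology of regular semisimple Hessenberg varieties}, Adv. Math. 329 (2018).
\bibitem{CHSS} S. Clearman, M. Hyatt, B. Shelton and M. Skandera, \emph{Evaluations of Hecke algebra traces at Kazhdan--Lusztig basis elements}, Electron. J. Combin. 23 (2016).
\bibitem{CR} C. W. Curtis and I. Reiner, \emph{Methods of representation theory, Vol. II}, Wiley, 1987.
\bibitem{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).
\bibitem{DPS} F. De Mari, C. Procesi and M. A. Shayman, \emph{Hessenberg varieties}, Trans. Amer. Math. Soc. 332 (1992).
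\bibitem{DoL} I. Dolgachev and V. Lunts, \emph{A character formula for the representation of a Weyl group in the cohomology of the associated toric variety}, J. Algebra 168 (1994).
\bibitem{Gal} \'S. R. Gal, \emph{Real root conjecture fails for five- and higher-dimensional spheres}, Discrete Comput. Geom. 34 (2005).
\bibitem{GP} M. Geck and G. Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford Univ. Press, 2000.
\bibitem{Gu} M. Guay-Paquet, \emph{A second proof of the Shareshian--Wachs conjecture, by way of a new Hopf algebra}, arXiv:1601.05498.
\bibitem{Ha} M. Haiman, \emph{Hecke algebra characters and immanant conjectures}, J. Amer. Math. Soc. 6 (1993).
\bibitem{HL} X. He and G. Lusztig, \emph{A generalization of Steinberg's cross-section}, J. Amer. Math. Soc. 25 (2012).
\bibitem{KL1} D. Kazhdan and G. Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. 53 (1979).
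\bibitem{KL2} D. Kazhdan and G. Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. 36 (1980).
\bibitem{Lu84} G. Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Stud. 107, Princeton Univ. Press, 1984.
\bibitem{Lu03} G. Lusztig, \emph{Hecke algebras with unequal parameters}, CRM Monogr. Ser. 18, Amer. Math. Soc., 2003.
\bibitem{McN} K. McNulty, \emph{A proof of Haiman's conjecture for hook shapes}, arXiv:2612.11330.
\bibitem{OAI} OpenAI, \emph{Elementary positivity of chromatic quasisymmetric functions}, preprint, 2026.
\bibitem{Pr} C. Procesi, \emph{The toric variety associated to Weyl chambers}, in: Mots, Herm\`es, Paris, 1990.
\bibitem{SW} J. Shareshian and M. L. Wachs, \emph{Gamma-positivity of variations of Eulerian polynomials}, J. Comb. 11 (2020).
\bibitem{St} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES 25 (1965).
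\bibitem{Ste94} J. R. Stembridge, \emph{Some permutation representations of Weyl groups associated with the cohomology of toric varieties}, Adv. Math. 106 (1994).
\bibitem{Ste08} J. R. Stembridge, \emph{Coxeter cones and their $h$-vectors}, Adv. Math. 217 (2008).
\bibitem{Tr} M.-T. Q. Trinh, \emph{Haiman's conjecture and Springer's representations}, arXiv:2605.20131.
\end{thebibliography}
\end{document}
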